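\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\large\bf All $(3+n)$-Flavor Neutrino Mass Matrices with $\mu$-$\tau$ Universal
Mixing in Matter and Their Relation to the $\mu$-$\tau$ Reflection Symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
For three neutrinos, the values $\theta_{23}=\pi/4$ and $\delta=\pm\pi/2$ make the
$\mu$ and $\tau$ rows of the mixing matrix equal in modulus, and they are known to
survive standard matter effects. We find all the mass matrices which keep this
$\mu$-$\tau$ universality in uniform matter, for any number $n$ of sterile
neutrinos and for non-standard interactions (NSI) of the active ones.
Universality at three densities, or at two in standard matter, implies it at every
density. Provided the $\nu_e$ potential is nonzero, the solutions form exactly
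$n+1$ explicit families of equal dimension, or $n+2$ if the potential has $e$-$\mu$
and $e$-$\tau$ entries. Only one family is the $\mu$-$\tau$ reflection symmetry;
the generic members of the others have no $\mu$-$\tau$ symmetry. Even for three
flavors this gives a second class of NSI which preserves $\theta_{23}=\pi/4$ and
$\delta=\pm\pi/2$. We also prove that, in standard matter, the $\nu_\mu$ and
$\nu_\tau$ survival amplitudes agree for all symmetric density profiles if and only
if the mass matrix has a $\mu$-$\tau$ reflection or interchange symmetry.
\end{abstract}

\begin{center}
PACS number(s): 14.60.Pq, 14.60.St, 13.15.+g
\end{center}

\newpage

\framebox{\large\bf 1} \hspace{0.1cm}
Oscillation data show that $\nu_\mu$ and $\nu_\tau$ enter the neutrino mass
eigenstates with similar weights \cite{PDG}. Much of this information comes from
neutrinos which have crossed matter, so it is important to know when an exact
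equality of these weights is stable in a medium. We consider three active and
$n\geq0$ sterile neutrinos, in the basis where the charged-lepton mass matrix is
diagonal. For a Dirac or Majorana mass matrix $M$, oscillations are governed by
$H=MM^\dagger=U\,{\rm Diag}\{m_1^2,\dots,m_{3+n}^2\}\,U^\dagger$. In matter
\cite{MSW} the Hamiltonian is $\widetilde H(a)/2E$, where
\begin{equation}
\widetilde H(a)=\begin{pmatrix}H_0+aV&R\\R^\dagger&H_s\end{pmatrix},\qquad
V={\rm Diag}\{1-\eta,-\eta,-\eta\}+\epsilon .
\label{H}
\end{equation}
Here $H_0$, $R$ and $H_s$ are the active, mixed and sterile blocks of $H$, and
$a=2\sqrt2\,G_{\rm F}N_eE$. The composition $\eta=N_n/2N_e$ is held fixed. The
Hermitian $3\times3$ matrix $\epsilon$ describes NSI, and ``standard matter''
means $\epsilon=0$. For antineutrinos one uses $\widetilde H(-a)^*$. A multiple of
the identity has no effect on mixing, so $H$ may be any Hermitian matrix.

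Let $\widetilde U$ diagonalize $\widetilde H(a)$. We call the mixing
{\it $\mu$-$\tau$ universal at $a$} if
\begin{equation}
|\widetilde U_{\mu i}|^2=|\widetilde U_{\tau i}|^2\qquad(i=1,\dots,3+n),
\label{univ}
\end{equation}
where both sides are summed over any degenerate eigenspace. For $n=0$ the standard
parametrization gives
\begin{eqnarray}
|U_{\mu3}|^2-|U_{\tau3}|^2&=&-c_{13}^2\cos2\theta_{23},\nonumber\\
|U_{\mu1}|^2-|U_{\tau1}|^2&=&(s_{12}^2-c_{12}^2s_{13}^2)\cos2\theta_{23}
+s_{13}\sin2\theta_{12}\sin2\theta_{23}\cos\delta ,
\end{eqnarray}
with $c_{ij}=\cos\theta_{ij}$ and $s_{ij}=\sin\theta_{ij}$. If no $U_{ei}$
vanishes, universality is therefore the same as $\theta_{23}=\pi/4$ and
$\delta=\pm\pi/2$. Eq.~(\ref{univ}) extends this pair of conditions to any $n$
without reference to a parametrization.

Xing and Zhou \cite{XZ} diagonalized the $3\times3$ matrix $H$ in a special phase
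convention. They obtained the texture which gives $\theta_{23}=\pi/4$ and
$\delta=\pm\pi/2$, and showed that standard matter of constant density preserves
it. Up to rephasing, their texture is that of the $\mu$-$\tau$ reflection symmetry
\cite{HS,GL}, whose stability in matter was also noted by Harrison and Scott
\cite{HS}. Rephasing-invariant conditions for three flavors are given in
Ref.~\cite{KN}. The symmetry has since been imposed on NSI \cite{LNWZ} and studied
in the $3+1$ scheme \cite{CGK,RT}; see Ref.~\cite{Review} for a review. Recent work
treats general diagonal potentials for three flavors \cite{Val} and matter
invariants with sterile neutrinos \cite{AP,Inv}. In these studies a symmetry serves
as a sufficient condition for universality in matter. To our knowledge the
necessary conditions have not been determined once sterile neutrinos or NSI are
present.

This paper has three aims. The first is to derive necessary and sufficient
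conditions for universality at all densities, valid for any $n$ and in any phase
convention. The second is to solve them completely. The reflection symmetry turns
out to be only one of several equally large families of solutions. The third is to
identify the oscillation property which does force a $\mu$-$\tau$ symmetry.

Two of our tools come from other fields. In graph theory Eq.~(\ref{univ}) says
that $\mu$ and $\tau$ are cospectral vertices \cite{GS}. This property has been
analyzed by means of Schur complements \cite{KSSW}, and it can hold without a
permutation symmetry \cite{Latent}. Modifications of real symmetric matrices which
preserve it are studied in Ref.~\cite{MPRS}. The other tool is the conjugation of
zeros of a polynomial, which is the classical ambiguity of one-dimensional phase
retrieval \cite{BP}.

\vspace{0.4cm}

\framebox{\large\bf 2} \hspace{0.1cm}
We begin by reducing the diagonalization of $\widetilde H$ to a $3\times3$
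problem. Define
\begin{equation}
K(z)=H_0-z+R\,(z-H_s)^{-1}R^\dagger,\qquad\widetilde K=K+aV .
\label{K}
\end{equation}
Both matrices are Hermitian for real $z$. Equations in $z$ below are identities
between rational functions, and moduli are taken at real $z$. Let $\lambda_i$ be
the distinct eigenvalues of $\widetilde H$, and $\Pi_i$ its spectral projectors.
The Schur complement formulas give
$\det(\widetilde H-z)=\det(H_s-z)\det\widetilde K$ and
\begin{equation}
G_{\alpha\beta}(z)\equiv\sum_i\frac{(\Pi_i)_{\alpha\beta}}{\lambda_i-z}
=(\widetilde K^{-1})_{\alpha\beta}\qquad(\alpha,\beta=e,\mu,\tau).
\label{G}
\end{equation}
For a nondegenerate spectrum the residues yield the mixing matrix,
\begin{equation}
\widetilde U_{\alpha i}\widetilde U^*_{\beta i}
=\frac{\big[\det(H_s-z)\,({\rm adj}\,\widetilde K)_{\alpha\beta}\big]_{z=\lambda_i}}
{\prod_{j\neq i}(\lambda_j-\lambda_i)} ,
\end{equation}
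which is a block form of the adjugate identity used in Ref.~\cite{AP}.

With or without degeneracies, universality at $a$ means $G_{\mu\mu}=G_{\tau\tau}$.
By Cramer's rule, $G_{\mu\mu}-G_{\tau\tau}=\Phi/\det\widetilde K$, where
\begin{equation}
\Phi(z,a)=\widetilde K_{ee}\big(\widetilde K_{\tau\tau}-\widetilde K_{\mu\mu}\big)
+|\widetilde K_{e\mu}|^2-|\widetilde K_{e\tau}|^2 .
\label{Phi}
\end{equation}
Whatever the value of $n$, this function is at most quadratic in $a$. In standard
matter it is at most linear:
\begin{equation}
\Phi=\big[K_{ee}+(1-\eta)a\big](K_{\tau\tau}-K_{\mu\mu})
+|K_{e\mu}|^2-|K_{e\tau}|^2 .
\label{PhiSM}
\end{equation}

From now on we assume $v\equiv V_{ee}\neq0$.\footnote{For $n=0$ this is no
restriction, since a multiple of the identity may be added to $V$. In standard
matter $v=0$ means $N_n=2N_e$. Eq.~(\ref{PhiSM}) is then independent of $a$, so
universality in vacuum is necessary and sufficient.}
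For $\alpha=\mu,\tau$ put $\kappa_\alpha=V_{e\alpha}/v$ and
\begin{equation}
B_\alpha=K_{e\alpha}-\kappa_\alpha K_{ee},\qquad
D_\alpha=K_{\alpha\alpha}-\kappa_\alpha^*K_{e\alpha}-\kappa_\alpha K_{\alpha e}
+|\kappa_\alpha|^2K_{ee}.
\end{equation}
Eq.~(\ref{Phi}) is the difference of two principal $2\times2$ minors of
$\widetilde K$. Neither minor changes if we subtract $\kappa_\alpha$ times column
$e$ from column $\alpha$, and then $\kappa^*_\alpha$ times row $e$ from row
$\alpha$. These operations remove $a$ from the $e\alpha$ entries, and they give
\begin{equation}
\Phi=(K_{ee}+av)(D_\tau-D_\mu+ad)+|B_\mu|^2-|B_\tau|^2 ,
\end{equation}
where $d=V_{\tau\tau}-V_{\mu\mu}-v(|\kappa_\tau|^2-|\kappa_\mu|^2)$. The
coefficients of $a^2$, $a$ and $1$ all vanish exactly when $d=0$, $D_\mu=D_\tau$
and $|B_\mu|=|B_\tau|$. At large $z$ we have
$D_\alpha=-(1+|\kappa_\alpha|^2)z+O(1)$. Thus $D_\mu=D_\tau$ requires
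$|\kappa_\mu|=|\kappa_\tau|$, and $d=0$ then becomes $V_{\mu\mu}=V_{\tau\tau}$.
We have obtained our first result.

\medskip\noindent
{\bf (I)} {\it Universality at three distinct values of $a$, or at two in standard
matter, implies universality at all $a$. For $V_{ee}\neq0$ the latter holds if and
only if
\begin{equation}
V_{\mu\mu}=V_{\tau\tau},\qquad|V_{e\mu}|=|V_{e\tau}|,\qquad
D_\mu(z)=D_\tau(z),\qquad|B_\mu(z)|=|B_\tau(z)| .
\label{cond}
\end{equation}}

\noindent Two remarks follow from this result.
\begin{itemize}
\item In standard matter the conditions read $K_{\mu\mu}=K_{\tau\tau}$ and
$|K_{e\mu}|=|K_{e\tau}|$, for every $\eta\neq1$. So $K(z)$ must have the texture of
Ref.~\cite{XZ} at each $z$. Its phases, however, may depend on $z$. This freedom
is the source of the new solutions.

\item With sterile neutrinos, universality in vacuum is not enough. A $3+1$ matrix
invariant under the joint exchange $\mu\leftrightarrow\tau$, $e\leftrightarrow s$
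is universal in vacuum. If $|H_{e\mu}|\neq|H_{e\tau}|$, it violates
Eq.~(\ref{cond}) at large $z$. It then fails to be universal at every $a\neq0$ in
standard matter with $\eta\neq1$.
\end{itemize}

We now solve Eq.~(\ref{cond}). Suppose that $V$ obeys the first two conditions,
and rephase $\nu_\mu$ and $\nu_\tau$ so that $\kappa_\mu=\kappa_\tau=\kappa\geq0$.
Choose a sterile basis with $H_s={\rm Diag}\{w_1,\dots,w_n\}$ and
$r_j\equiv R_{ej}\geq0$. In terms of $b_\alpha=H_{e\alpha}-\kappa H_{ee}$ and
$g_{\alpha j}=R_{\alpha j}-\kappa r_j$, we find
\begin{eqnarray}
B_\alpha&=&\kappa z+b_\alpha+\sum_j\frac{r_jg^*_{\alpha j}}{z-w_j},\label{B}\\
D_\alpha&=&-(1+\kappa^2)z+H_{\alpha\alpha}-2\kappa\,{\rm Re}\,b_\alpha
-\kappa^2H_{ee}+\sum_j\frac{|g_{\alpha j}|^2}{z-w_j}.
\end{eqnarray}
The term linear in $z$ of $|B_\mu|^2=|B_\tau|^2$ gives
$\kappa\,{\rm Re}\,b_\mu=\kappa\,{\rm Re}\,b_\tau$. The last two conditions in
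Eq.~(\ref{cond}) are therefore equivalent to
\begin{equation}
H_{\mu\mu}=H_{\tau\tau},\qquad|B_\mu|=|B_\tau|,\qquad
\sum_{j:\,w_j=w}\big(|g_{\mu j}|^2-|g_{\tau j}|^2\big)=0\ \ \mbox{for each }w .
\label{C}
\end{equation}

Call $H$ {\it regular} if the $w_j$ are distinct and all $r_j>0$. For regular $H$
the third condition in Eq.~(\ref{C}) follows from the second, by comparing the
double poles of $|B_\mu|^2$ and $|B_\tau|^2$. Introduce the polynomials
\begin{equation}
p_\alpha(z)=\chi(z)B_\alpha(z),\qquad\chi(z)=\prod_j(z-w_j).
\end{equation}
Their degree is at most $n'$, where $n'=n$ for $\kappa=0$ and $n'=n+1$ for
$\kappa>0$. Let a bar conjugate the coefficients of a polynomial. The second
condition then reads $p_\mu\bar p_\mu=p_\tau\bar p_\tau$.

If the $p_\alpha$ are nonzero, write $p_\mu=fq$ and $p_\tau=fq'$ with $q$ and $q'$
coprime. From $q\bar q=q'\bar q'$ it follows that $q$ divides $\bar q'$ and $q'$
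divides $\bar q$. Hence $q'=e^{i\varphi}\bar q$. When the degree equals $n'$, this
means
\begin{equation}
p_\mu=c\prod_{l=1}^{n'}(z-\zeta_l),\qquad
p_\tau=c'\prod_{l=1}^{k}(z-\zeta^*_l)\prod_{l=k+1}^{n'}(z-\zeta_l),\qquad
|c|=|c'|,
\label{flip}
\end{equation}
for some $k\in\{0,\dots,n'\}$. For $\kappa>0$ one has $c=c'=\kappa$.

Conversely, choose any distinct real $w_j$, positive $r_j$, real $H_{ee}$ and
$H_{\mu\mu}=H_{\tau\tau}$, complex $H_{\mu\tau}$, and polynomials as in
Eq.~(\ref{flip}). Let $\kappa z+b_\alpha$ be the quotient of $p_\alpha$ by $\chi$,
and set
\begin{equation}
H_{e\alpha}=b_\alpha+\kappa H_{ee},\qquad
R_{\alpha j}=\kappa r_j+\frac{p_\alpha(w_j)^*}{r_j\,\chi'(w_j)} .
\label{rec}
\end{equation}
Partial fractions show that $B_\alpha=p_\alpha/\chi$, so this matrix solves
Eq.~(\ref{C}). We denote by ${\cal F}_k$ the closure of the set of these matrices,
taken in all sterile bases. Every member of ${\cal F}_k$ is a solution, because
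the coefficients of $\chi\Phi$ are polynomials in the entries of $H$.

We must still show that no solution has been missed. A regular solution of lower
degree can occur only for $\kappa=0$. It is the limit $t\to0$ of the solution
obtained by multiplying both $p_\alpha$ by a suitable power of $1-tz$. If both
$p_\alpha$ vanish, we replace them by $tz^n$ instead. A solution which is not
regular is a limit of regular ones, as the following three steps show.
\begin{enumerate}
\item In each eigenspace of $H_s$, choose a basis in which at most one $r_j$ is
nonzero. If $r_j>0$, the double pole at $w_j$ gives $|g_{\mu j}|=|g_{\tau j}|$. On
the span of the basis vectors with $r_j=0$, the matrix
$g^*_{\mu j}g_{\mu j'}-g^*_{\tau j}g_{\tau j'}$ is then traceless by
Eq.~(\ref{C}). A traceless Hermitian matrix has zero diagonal in some orthonormal
basis. We may thus assume $|g_{\mu j}|=|g_{\tau j}|$ for every $j$.

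\item If $B_\mu=B_\tau=0$ identically, add the same small constant to $b_\mu$ and
$b_\tau$. The states with $r_j=0$ do not appear in $B_\alpha$. Shift their $w_j$
slightly, so that all the $w_j$ become distinct and $B_\mu(w_j)\neq0$ for these
states. Eq.~(\ref{C}) remains true.

\item Take a state with $r_j=0$. Put $r_j=t>0$, and make the replacements
\begin{equation}
B_\mu\to B_\mu\Big(1+\frac{t\xi}{z-w_j}\Big),\qquad
B_\tau\to B_\tau\Big(1+\frac{t\xi^*}{z-w_j}\Big).
\end{equation}
The new functions have the form (\ref{B}) and still have equal moduli, so
Eq.~(\ref{C}) continues to hold. The new couplings of this state are
$g^*_{\mu j}=\xi B_\mu(w_j)$ and $g^*_{\tau j}=\xi^*B_\tau(w_j)$. All the other
parameters change by $O(t)$. We choose $|\xi|$ to reproduce the old common modulus
of $g_{\mu j}$ and $g_{\tau j}$, and $\arg\xi$ to reproduce their relative phase.
Their common phase was a matter of basis, since $r_j$ was zero. The old matrix is
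therefore recovered as $t\to0$.
\end{enumerate}
Step 3 lowers the number of vanishing $r_j$ by one, and induction completes the
argument.

It remains to check that the families are different. We call the matrix
(\ref{rec}) {\it generic} if $c\neq0$, if $\zeta_l\neq\zeta^*_{l'}$ for all $l$
and $l'$ (including $l=l'$), and if
${\rm Im}(H_{e\mu}H_{\mu\tau}H_{\tau e})\neq0$. For a generic matrix the greatest
common divisor of $p_\mu$ and $p_\tau$ has degree exactly $n'-k$. Suppose that it
also lies in ${\cal F}_{k'}$. The polynomials depend continuously on $H$ near a
regular matrix, and their zeros do so too because $c\neq0$. Eq.~(\ref{flip}) then
holds with $k'$ in place of $k$, which forces $k'=k$.

The parameters are the same for every $k$, and for $c\neq0$ the matrix $H$ fixes
them up to ordering. In standard matter the phases of $c$ and $c'$ are unphysical,
which leaves $(2n+4)+2n+1=4n+5$ parameters. This establishes our main result.

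\medskip\noindent
{\bf (II)} {\it Let $V_{ee}\neq0$, $V_{\mu\mu}=V_{\tau\tau}$ and
$|V_{e\mu}|=|V_{e\tau}|$. The mixing is $\mu$-$\tau$ universal at all densities if
and only if
\begin{equation}
H\in{\cal F}_0\cup{\cal F}_1\cup\dots\cup{\cal F}_{n'} ,
\end{equation}
where $n'=n$ if $V_{e\mu}=0$ and $n'=n+1$ otherwise. The families are given by
Eqs.~(\ref{flip}) and (\ref{rec}). They have equal dimension, and none is
contained in the union of the others. In standard matter each has $4n+5$ physical
parameters.}

\medskip\noindent
For $n=0$ and $\epsilon=0$ there is a single family with five parameters. It is
the texture of Ref.~\cite{XZ}.

\vspace{0.4cm}

\framebox{\large\bf 3} \hspace{0.1cm}
We next ask which of these solutions are due to a symmetry. Let $X_0$ be the
$3\times3$ matrix that exchanges $\mu$ and $\tau$. Put $X=X_0\oplus X_s$, where
$X_s$ is any unitary matrix acting on the sterile states. We speak of a
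$\mu$-$\tau$ {\it reflection} or {\it interchange} symmetry if, after one fixed
rephasing of $\nu_\mu$ and $\nu_\tau$,
\begin{equation}
X\widetilde H(a)^*X^\dagger=\widetilde H(a)\qquad\mbox{or}\qquad
X\widetilde H(a)X^\dagger=\widetilde H(a)
\label{sym}
\end{equation}
holds for all $a$. These two conditions are respectively equivalent to
\begin{equation}
X_0\widetilde K^TX_0=\widetilde K\qquad\mbox{or}\qquad
X_0\widetilde KX_0=\widetilde K .
\label{symK}
\end{equation}
One direction follows at once from Eq.~(\ref{K}). For the other, let $R_w$ consist
of the columns of $R$ with $w_j=w$. The residue of the first relation in
Eq.~(\ref{symK}) is $R_wR_w^\dagger=(X_0R_w^*)(X_0R_w^*)^\dagger$. Hence
$R_w=X_0R_w^*X_w^\dagger$ for some unitary $X_w$, and we may take
$X_s=\bigoplus_wX_w$. The polynomial part of the same relation gives the invariance
of $H_0+aV$. The interchange case is treated in the same way, without complex
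conjugation.

In ${\cal F}_{n'}$, with $c=c'$ made real, we have $p_\tau=\bar p_\mu$.
Eq.~(\ref{rec}) gives $H_{e\tau}=H^*_{e\mu}$ and $R_{\tau j}=R^*_{\mu j}$, which is
the reflection symmetry.

Consider instead a generic member of ${\cal F}_k$ with $k<n'$. A reflection
symmetry would require $p_\tau\propto\bar p_\mu$. This is impossible, because
$\zeta_{n'}$ is a zero of $p_\tau$ but not of $\bar p_\mu$. An interchange symmetry
would make $H_{e\mu}H_{\mu\tau}H_{\tau e}$ real, which is also excluded. So
{\it the generic members of ${\cal F}_0,\dots,{\cal F}_{n'-1}$ are universal at
all densities but have neither $\mu$-$\tau$ symmetry.}

In standard matter with $\eta\neq0,1$ they have no flavor or generalized CP
symmetry at all. To see this, let a unitary or antiunitary operator commute with
every $\widetilde H(a)$. It preserves the eigenspaces of the potential, so up to a
phase its matrix is $1\oplus W\oplus W_s$. The distinct $w_j$ make $W_s$ diagonal,
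and $r_j>0$ then gives $W_s=1$. There are two cases.
\begin{itemize}
\item In the antiunitary case $(\bar p_\mu,\bar p_\tau)W^\dagger=(p_\mu,p_\tau)$.
Then $\bar p_\mu$ vanishes at the common zero $\zeta_{n'}$ of $p_\mu$ and $p_\tau$,
a contradiction.

\item In the unitary case $(p_\mu,p_\tau)W^\dagger=(p_\mu,p_\tau)$. For $k\geq1$
the polynomials are linearly independent, so $W=1$. For $k=0$ we take $c=c'$, and
$W$ fixes $\nu_\mu+\nu_\tau$. It also commutes with the $\mu\tau$ block of $H$.
Since ${\rm Im}\,H_{\mu\tau}\neq0$, this block couples $\nu_\mu+\nu_\tau$ to
$\nu_\mu-\nu_\tau$, and again $W=1$.
\end{itemize}

The $3+1$ scheme in standard matter is the simplest illustration. Up to rephasing,
its two families are
\begin{equation}
H=\begin{pmatrix}H_{ee}&x&x'&r\\x^*&H_{\mu\mu}&y&h\\
x'^*&y^*&H_{\mu\mu}&h\\r&h&h&w\end{pmatrix},\qquad
x'=\begin{cases}x^*&({\cal F}_1),\\x&({\cal F}_0),\end{cases}
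\end{equation}
with $r$, $h$ real and $x$, $y$ complex. Universality can be checked directly.
Deleting the row and column of $\mu$, or those of $\tau$, from $\widetilde H-z$
leaves two matrices which are either transposes of each other or identical.

Both families reduce to the texture of Ref.~\cite{XZ} as $r,h\to0$, but they are
physically different. Expanding $\exp(-iHL/2E)$ in vacuum, we obtain
\begin{equation}
P(\nu_e\to\nu_s)-P(\bar\nu_e\to\bar\nu_s)
=-2rh\,{\rm Im}(x+x')\Big(\frac{L}{2E}\Big)^3+O(L^5).
\end{equation}
The reflection symmetry forbids this CP asymmetry at all orders, whereas it is
generically present in ${\cal F}_0$.

Partial conjugation of the zeros first occurs for $n=2$. An example in
${\cal F}_1$, in arbitrary units, has $H_{\mu\mu}=H_{\tau\tau}$,
$H_{e\mu}=H_{e\tau}=2$ and
\begin{equation}
H_s=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
R=\begin{pmatrix}1&1\\-1+3i&1+3i\\3+i&-3+i\end{pmatrix}.
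\end{equation}
Here $p_\mu=2(z-i)(z-2i)$ and $p_\tau=2(z+i)(z-2i)$.

The classification also has consequences for three flavors. For $n=0$,
Eq.~(\ref{Phi}) vanishes identically in $z$ exactly when
$\widetilde H_{\mu\mu}=\widetilde H_{\tau\tau}$ and
$|\widetilde H_{e\mu}|=|\widetilde H_{e\tau}|$. Take a universal vacuum matrix in
the convention of Ref.~\cite{XZ}, with $H_{e\mu}=x\neq0$ and $H_{e\tau}=-x^*$. The
equality $|x+a\epsilon_{e\mu}|=|-x^*+a\epsilon_{e\tau}|$ holds for all $a$ if and
only if $-\epsilon_{e\tau}/x^*$ equals $\epsilon_{e\mu}/x$ or its conjugate. The
NSI which preserve universality are thus exactly those with
$\epsilon_{\mu\mu}=\epsilon_{\tau\tau}$ and
\begin{equation}
\epsilon_{e\tau}=-\epsilon^*_{e\mu}\qquad\mbox{or}\qquad
\epsilon_{e\tau}=-\frac{x^*}{x}\,\epsilon_{e\mu}.
\end{equation}
The first class is the reflection-symmetric one of Refs.~\cite{LNWZ,Review},
written in the present sign convention. The second generically breaks the symmetry
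(\ref{sym}). It nevertheless gives $\widetilde\theta_{23}=\pi/4$ and
$\widetilde\delta=\pm\pi/2$ at every density where these parameters are defined.

For three flavors in standard matter, the atmospheric angle alone is decisive.
Suppose that the masses are distinct and no $U_{ei}$ vanishes. As $n=0$, we may set
$\eta=0$. An eigenvector of $\widetilde H$ orthogonal to $\nu_e$ would also be an
eigenvector of $H$, so none exists. The spectrum therefore stays nondegenerate, and
${\rm d}(\lambda_3-a)/{\rm d}a=|\widetilde U_{e3}|^2-1<0$. Now
$\widetilde\theta_{23}=\pi/4$ means $\Phi(\lambda_3,a)=0$, and by
Eq.~(\ref{PhiSM}) $\Phi$ is an affine function of $z-a$. Two such zeros force
$\Phi=0$ identically. Hence {\it $\widetilde\theta_{23}=\pi/4$ at two densities
already implies $\theta_{23}=\pi/4$ and $\delta=\pm\pi/2$}, which is a converse to
the result of Ref.~\cite{XZ}.

\vspace{0.4cm}

\framebox{\large\bf 4} \hspace{0.1cm}
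We finally turn to matter of varying density. Let $S$ be the evolution matrix. In
uniform matter, universality is equivalent to $S_{\mu\mu}=S_{\tau\tau}$ at all
baselines, so all the families share this equality. We now show that layered matter
separates them.

We take standard matter with $\eta\neq0,1$; for $n=0$ the value of $\eta$ is
irrelevant and may be chosen in this way. By a {\it symmetric profile} we mean a
piecewise constant function with $a(x)=a(L-x)$, for any baseline $L$. Its values
are restricted to a fixed open interval $I$, which may be arbitrarily short.

Either symmetry in Eq.~(\ref{sym}) implies $S_{\mu\mu}=S_{\tau\tau}$ for such
profiles. The interchange symmetry gives $XSX^\dagger=S$. The reflection symmetry
makes $XS^TX^\dagger$ the evolution matrix of the reversed profile, which is $S$
itself. For three flavors this consequence is due to Ref.~\cite{HS}.

For the converse, assume $S_{\mu\mu}=S_{\tau\tau}$ for all symmetric profiles.
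Uniform profiles give universality on $I$, so $K_{\mu\mu}=K_{\tau\tau}$ and
$|K_{e\mu}|=|K_{e\tau}|$ by (I). Now perturb a uniform profile by two thin slabs,
placed at $x=2Et_1$ and $x=2Et_2$, with $L=2E(t_1+t_2)$. Write
$\widehat V=V\oplus0$ and $Z=|\mu\rangle\langle\mu|-|\tau\rangle\langle\tau|$. To
first order in the density contrast and the slab width,
\begin{equation}
\delta(S_{\mu\mu}-S_{\tau\tau})\propto
-i\sum_{i,j}C_{ij}\,e^{-i(\lambda_it_1+\lambda_jt_2)},\qquad
C_{ij}={\rm Tr}\big[Z(\Pi_i\widehat V\Pi_j+\Pi_j\widehat V\Pi_i)\big],
\label{var}
\end{equation}
with a real constant of proportionality. The exponentials are linearly independent
functions of $t_1,t_2>0$, so every $C_{ij}$ vanishes.

Let $Q_i$ be the $\mu\tau$ block of $\Pi_i$. The $\mu\tau$ part of $\widehat V$
contributes to $C_{ij}$ the amount
\begin{equation}
-\eta\,{\rm Tr}\big(\sigma_3\{Q_i,Q_j\}\big)
=-\eta\big[{\rm Tr}\,Q_i\,{\rm Tr}(\sigma_3Q_j)
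+{\rm Tr}\,Q_j\,{\rm Tr}(\sigma_3Q_i)\big],
\end{equation}
which is zero by universality. With $A_i=(\Pi_i)_{\mu e}$ and
$A'_i=(\Pi_i)_{\tau e}$, we are left with
\begin{equation}
C_{ij}=2(1-\eta)\,{\rm Re}\big(A_iA_j^*-A'_iA'^*_j\big).
\label{Cij}
\end{equation}
Viewed as vectors in the plane, the $A_i$ and the $A'_i$ thus have the same Gram
matrix. They are related by a reflection or a rotation of the plane. By
Eq.~(\ref{G}), this leaves two possibilities at each $a\in I$:
\begin{equation}
G_{\tau e}=e^{i\varphi}G_{e\mu}\qquad\mbox{or}\qquad
G_{\tau e}=e^{i\varphi}G_{\mu e}.
\label{alt}
\end{equation}

Suppose that the first holds at some $a$, and remove $\varphi$ by rephasing
$\nu_\tau$. Together with Hermiticity and $G_{\mu\mu}=G_{\tau\tau}$, it gives
$X_0G^TX_0=G$. Inverting this relation, we obtain the first relation in
Eq.~(\ref{symK}). It then holds for all $a$, because $V$ obeys it too. This is the
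reflection symmetry.

Otherwise the second possibility holds for infinitely many $a$. The function
$K_{\mu e}$ is then not identically zero. If it were, $K_{\tau e}$, $G_{\tau e}$
and $G_{e\mu}$ would vanish as well, and we would be in the first case. The ratio
$\rho(z)=K_{\tau e}/K_{\mu e}$ has unit modulus for real $z$. The relevant
cofactors are
\begin{equation}
G_{\mu e}\det\widetilde K=K_{\mu\tau}K_{\tau e}-K_{\mu e}\widetilde K_{\tau\tau},
\qquad
G_{\tau e}\det\widetilde K=K_{\tau\mu}K_{\mu e}-K_{\tau e}\widetilde K_{\mu\mu},
\end{equation}
so that the second relation in Eq.~(\ref{alt}) becomes
\begin{equation}
(e^{i\varphi}-\rho)(K_{\mu\mu}-\eta a)=e^{i\varphi}\rho K_{\mu\tau}-K_{\tau\mu}.
\label{rho}
\end{equation}
As $z\to\infty$ the right-hand side is bounded, while $K_{\mu\mu}\simeq-z$. Hence
$e^{i\varphi}=\rho(\infty)$ does not depend on $a$, and a rephasing of $\nu_\tau$
sets it to one. Since $\eta\neq0$, subtracting Eq.~(\ref{rho}) at two values of $a$
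gives $\rho=1$. It follows that $K_{\mu\tau}=K_{\tau\mu}$, and therefore
$X_0KX_0=K$. This is the interchange symmetry.

The same conclusion follows from equal survival probabilities under a mild
assumption. Suppose that the differences $m_i^2-m_j^2$ with $i\neq j$ are pairwise
distinct, and that at least three $U_{\mu i}$ are nonzero. Both properties persist
for all but finitely many $a$, since each fails only at the zeros of a polynomial
in $a$ which is nonzero at $a=0$. The first polynomial is the product of the
differences between the splittings, which is symmetric in the $\lambda_i$. The
second is the Gram determinant of $\nu_\mu$, $\widetilde H\nu_\mu$ and
$\widetilde H^2\nu_\mu$.

At any other $a\in I$, put $u_i=|\widetilde U_{\mu i}|^2$ and
$u'_i=|\widetilde U_{\tau i}|^2$. The equality $|S_{\mu\mu}|=|S_{\tau\tau}|$ at all
baselines gives $u_iu_j=u'_iu'_j$ for $i\neq j$. Three nonzero weights then force
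$u_i=u'_i$ for every $i$, which is universality. By Eq.~(\ref{var}), the
first-order change of the difference of the two probabilities is proportional to
\begin{equation}
\sum_{l,i,j}u_l\,C_{ij}
\sin\big[(\lambda_l-\lambda_i)t_1+(\lambda_l-\lambda_j)t_2\big].
\end{equation}
Given $i\neq j$, choose $l\notin\{i,j\}$ with $u_l>0$. No other term has the same
pair of frequencies, because the splittings are distinct. A term $(l',i',j')$ with
the opposite pair would need both $l'=i$ and $l'=j$. Thus $C_{ij}=0$. Universality
and Eq.~(\ref{Cij}) also give $C_{ii}=0$, and the argument continues as before. We
have proved our last result.

\medskip\noindent
{\bf (III)} {\it In standard matter with $\eta\neq0,1$, and for any $n$, the
equality $S_{\mu\mu}=S_{\tau\tau}$ holds for all symmetric profiles if and only if
$H$ has a $\mu$-$\tau$ reflection or interchange symmetry. Profiles with five
layers suffice. If the vacuum splittings are distinct and at least three
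$U_{\mu i}$ are nonzero, the same statement holds for
$P(\nu_\mu\to\nu_\mu)=P(\nu_\tau\to\nu_\tau)$.}

\medskip
In summary, the texture of Ref.~\cite{XZ} is the first case of a complete
classification. In standard matter each sterile neutrino adds one family of mass
matrices whose $\mu$-$\tau$ universality is stable in a uniform medium, and $e$-$\mu$
and $e$-$\tau$ NSI add one more. Equal $\mu$ and $\tau$ moduli, even at all
densities, therefore do not establish a flavor symmetry, whereas equal survival in
all symmetric layered media does. We have assumed that the sterile states do not
scatter, and result (III) has been proved only for $\epsilon=0$. We have not
constructed a dynamical model for the new families, and it would be interesting to
find one.

\end{document}
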